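\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bfe}{{\mathbf e}}

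\begin{document}

\title[Ground states of $SU(n)$-invariant chains]{Exact dimerization and the complete set of ground states of a family of $SU(n)$-invariant quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spin-$S$ chain whose interaction is minus the projection of two neighboring spins onto their singlet. For every $S\geq1$ we find the optimal constant in the dimerization bound of Nachtergaele and Ueltschi. It equals $\tanh\lambda\prod_{k\geq1}\tanh^2(k\lambda)$, where $2\cosh\lambda=2S+1$. We also prove their conjecture that the infinite chain has exactly two pure ground states. No periodicity is assumed, so domain-wall ground states do not exist.
\end{abstract}

\maketitle

\section{Introduction}

A quantum spin chain dimerizes when its ground states favor every second bond, although the interaction treats all bonds alike. Once this is established, two questions remain. One is the size of the effect. The other is whether the states that have been constructed are the only ground states. Complete lists of ground states are known for rather few chains, such as the $XY$ chain \cite{AM}, which reduces to free fermions, and the ferromagnetic $XXZ$ chain \cite{KN}, which is frustration free. The latter has domain-wall ground states besides the two obvious ones.

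We answer both questions for the spin-$S$ chain with Hamiltonian
\be\label{ham}
H=-\sum_x P^{(0)}_{x,x+1},
\ee
where $P^{(0)}_{x,x+1}$ projects two neighboring spins onto their singlet. The model has an $SU(2S+1)$ symmetry, and for $S=1$ it is the biquadratic chain. Its relation to the antiferromagnetic $XXZ$ chain led to the prediction that it is dimerized and gapped for $S\geq1$ \cite{BB,Klu,Aff}. Xian \cite{Xian} used this relation to express the order parameter through Baxter's staggered polarization \cite{Bax}.

The rigorous theory starts with the loop representation of Aizenman and Nachtergaele \cite{AN}. Nachtergaele and Ueltschi \cite{NU} proved dimerization for $S\geq8$, with an explicit lower bound for $S\geq40$. They conjectured that there are no further ground states. Aizenman, Duminil-Copin, and Warzel \cite{ADW} then obtained dimerization and exponential clustering for all $S\geq1$, building on \cite{DLM,RS}. Their result gives neither the value of the order parameter nor a classification of the ground states. The conjecture was restated by Bj\"ornberg, M\"uhlbacher, Nachtergaele, and Ueltschi \cite{BMNU}, who showed that for large $S$ dimerization survives an $O(2S+1)$-invariant perturbation.

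Several related results concern other models. Datta and Kennedy \cite{DK} proved that interfaces are unstable in the strongly anisotropic $XXZ$ antiferromagnet. Glazman and Manolescu \cite{GM} classified the Gibbs measures of the random-cluster model on $\bbZ^2$, and Tasaki \cite{Tas} treats the translation-invariant ground states of the spin-1 Heisenberg chain. Most relevant to our formula, D'Alimonte \cite{DA} recently proved Baxter's formula for the isotropic six-vertex model. He observed that two reflection symmetries force the height at a face to be a discrete Gaussian. We use the same argument. One of the two symmetries is a theorem of Glazman and Peled \cite{GP} for the square lattice, and we have to establish it in continuous time.

The model-specific input that we take from the literature is the exponential decay of clusters proved in \cite{DLM}. We state the results in Section \ref{sec setting} and recall the loop representation in Section \ref{sec loops}. In Section \ref{sec long} we show that long loops are rare. This is used in Section \ref{sec order} to compute the order parameter, and in Section \ref{sec gs} to classify the ground states. A brief discussion closes the paper.

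\section{Setting \& results}\label{sec setting}

Let $S\in\frac12\bbN$ with $S\geq1$, and define $n$ and $\lambda>0$ by
\[
n=2S+1=2\cosh\lambda .
\]
Each site of $\bbZ$ carries the space $\bbC^n$, and
\[
P^{(0)}_{x,x+1}=\frac1n\sum_{a,b=-S}^S(-1)^{a-b}|a,-a\rangle\langle b,-b| .
\]
For a finite interval $I\subset\bbZ$, let $H_I$ be the sum \eqref{ham} over the bonds inside $I$. As in \cite{NU}, $\langle\cdot\rangle_{\infty,\ell}$ is the zero-temperature limit of the Gibbs state on $I=\{-\ell+1,\dots,\ell\}$.

An interval with an even number of sites has \emph{type} $i\in\{0,1\}$ if its first site is congruent to $i$ mod 2. Along intervals of type $i$ that exhaust $\bbZ$, the ground states of $H_I$ converge to a state $\rho_i$ on the quasi-local algebra $\caA$; see \cite{AN} or Proposition \ref{prop gap}. Let $\tau_x$ denote translation by $x$. The states $\rho_0,\rho_1$ are invariant under $\tau_2$ and exchanged by $\tau_1$.

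\begin{theorem}\label{thm dimers}
Let $S\geq1$ and
\[
d(S)=\tanh\lambda\,\prod_{k\geq1}\tanh^2(k\lambda).
\]
For all $\ell\geq2$ and all $x\in\{-\ell+3,-\ell+5,\dots,\ell-1\}$,
\[
\langle P^{(0)}_{x,x+1}\rangle_{\infty,\ell}-\langle P^{(0)}_{x-1,x}\rangle_{\infty,\ell}\geq d(S).
\]
The constant is optimal, since $\rho_0(P^{(0)}_{0,1})-\rho_0(P^{(0)}_{-1,0})=d(S)$.
\end{theorem}

This confirms the value predicted in \cite{Xian}. One has $d(1)\approx0.3748$, $d(\frac32)\approx0.635$, and $d(S)=1-6n^{-2}+O(n^{-4})$. At $S=40$, the constant of \cite{NU} is about $0.05$, while $d(40)\approx0.999$. The range of $S$ is also optimal, as the $S=\frac12$ chain does not dimerize (see \cite{ADW}). The proof is at the end of Section \ref{sec order}.

A state $\rho$ on $\caA$ is a \emph{ground state} if $\rho(A^*[H,A])\geq0$ for every local observable $A$.

\begin{theorem}\label{thm gs}
For every $S\geq1$, the set of ground states of the infinite chain is the segment
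\[
\caS=\{p\rho_0+(1-p)\rho_1:\ 0\leq p\leq1\}.
\]
\end{theorem}

The proof is at the end of Section \ref{sec gs}. The theorem also identifies the limits obtained from other boundary conditions. For odd chains, the following was anticipated in \cite{BMNU}.

\begin{corollary}
The zero-temperature Gibbs states of the periodic chains, and those of the open chains $\{-\ell,\dots,\ell\}$, converge to $\frac12(\rho_0+\rho_1)$ as the length tends to infinity.
\end{corollary}

Indeed, every limit point is a ground state. It is invariant under $\tau_1$ in the first case and under $x\mapsto-x$ in the second, and both maps exchange $\rho_0$ and $\rho_1$.

\section{Loop representation}\label{sec loops}

From now on we multiply the Hamiltonian by $n$ and write $e_x=nP^{(0)}_{x,x+1}$. We apply the unitary $|a\rangle\mapsto(-1)^{S+a}|-a\rangle$ at odd sites and relabel the basis by $1,\dots,n$. Then
\[
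e_x=\sum_{a,b=1}^n|aa\rangle\langle bb|,\qquad H=-\sum_xe_x .
\]
The constants $c,C>0$ may change from line to line. They depend only on $S$ unless a subscript indicates otherwise. We write $\Lambda_r(z)=z+[-r,r]^2$.

\subsection{Loops and domains}

The strip $(x,x+1)\times\bbR$ is called \emph{column} $x$, and its \emph{color} is $x$ mod 2. A configuration $\omega$ is a locally finite set of double bars, each lying across a column. Loops follow the vertical lines $\{x\}\times\bbR$. On meeting a bar, a loop crosses the column along one of the two strands of the bar and reverses its direction. We draw the two strands slightly apart, so that the loops are disjoint simple curves.

A bar disconnects its own column and joins the two neighboring ones. Hence each face of the loop configuration has a single color, and each loop separates faces of different colors. Faces of color $i$ are called \emph{$i$-clusters}. We let $\caL(\omega)$ be the number of loops, and $\dd\omega$ the Lebesgue measure on finite sets of bars. We write $(x,t)\leftrightarrow(y,t)$ if the two points lie on the same loop.

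A \emph{domain of type $i$} is a finite union $D$ of bounded time intervals, or \emph{blocks}, in columns of color $i$. Each block is closed off by a strand at both ends. A configuration in $D$ consists of bars in the blocks (\emph{cuts}) and bars that join two blocks (\emph{bridges}). Let
\[
\bbP_D(\dd\omega)\propto n^{\caL(\omega)}\dd\omega .
\]
By Euler's formula,
\[
\caL=2\,\#\{i\text{-clusters}\}+\#\{\text{bridges}\}-\#\{\text{cuts}\}-\#\{\text{blocks}\}.
\]
So $\bbP_D$ is the continuous-time random-cluster measure with free boundary conditions, cluster weight $q=n^2$, cut rate $1/n$, and bridge rate $n$. We use the following standard properties; see \cite{AN,ADW} and \cite[Chapter 9]{Gri}.

\begin{itemize}
\item[(P1)] Order the configurations by adding bridges and removing cuts, with points outside $D$ counted as absent. Then $\bbP_D$ satisfies the FKG inequality and is stochastically increasing in $D$. It converges to a measure $\bbP^i$ as $D$ exhausts the columns of color $i$.

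The event $(x,t)\leftrightarrow(x+1,t)$ is increasing if column $x$ has color $1-i$, since it says that the two neighboring columns are in the same cluster at time $t$. It is decreasing if column $x$ has color $i$, since it says that a cut at this point would disconnect the cluster.

\item[(P2)] If some $i$-clusters are revealed by an exploration, the conditional law of the rest is $\bbP_{D'}$, where $D'\subset D$ is the unrevealed part.

\item[(P3)] Adding a bar in column $x$ at time $t$ multiplies the weight by $n$ if $(x,t)\leftrightarrow(x+1,t)$, and by $1/n$ otherwise. Hence the bars are dominated by a Poisson process of rate $n$, and their intensity is
\be\label{intensity}
\tfrac1n+\bigl(n-\tfrac1n\bigr)\,\bbP_D\bigl((x,t)\leftrightarrow(x+1,t)\bigr).
\ee
\end{itemize}

\begin{theorem}[Duminil-Copin, Li, Manolescu {\cite[Section 1.3]{DLM}}]
Consider the infinite-volume free random-cluster measure on $\bbZ\times\bbR$ with $q>4$, and with the bridge rate equal to $q$ times the cut rate. There is $c>0$ such that the cluster of the origin reaches distance $r\in\bbN$ with probability at most $\e{-cr}$.
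\end{theorem}

This applies because $n^2\geq9$. A unit interval contains no cut with probability bounded below. By (P1), we therefore have, for every domain $D$ of type $i$ and every unit square,
\be\label{decay}
\bbP_D(\text{some $i$-cluster that meets the square has diameter}\geq r)\leq C\e{-cr}.
\ee
Every loop borders an $i$-cluster, so the same bound holds for loops.

\subsection{Observables}

Let $A_1,\dots,A_k$ be local observables placed in disjoint \emph{windows}, that is, horizontal segments that cover their supports. Cut the loops where they cross the windows, and label each resulting arc or loop by an element of $\{1,\dots,n\}$. With $\sigma_j^\pm$ denoting the labels just above and below the $j$th window, set
\[
F_{A_1,\dots,A_k}(\omega)=n^{-\caL(\omega)}\sum_{\text{labelings}}\ \prod_{j=1}^k\langle\sigma_j^+|A_j|\sigma_j^-\rangle .
\]
This function depends only on the loops that meet the windows. It is bounded by $\prod_j|A_j|_1$, where $|A|_1$ is the sum of the absolute values of the matrix elements. If no loop meets both the first window and another one, then
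\be\label{factor}
F_{A_1,\dots,A_k}=F_{A_1}F_{A_2,\dots,A_k}.
\ee

Let $I$ have type $i$, and let $\Phi_I$ be the product of the vectors $\sum_a|aa\rangle$ over the bonds of color $i$ in $I$. Let $D$ consist of the corresponding columns during the times $(-\beta,\beta)$. Expanding the exponentials gives
\be\label{FK}
\frac{\langle\Phi_I,\e{-\beta H_I}A\,\e{-\beta H_I}\Phi_I\rangle}{\langle\Phi_I,\e{-2\beta H_I}\Phi_I\rangle}=\bbE_DF_A .
\ee
The same holds with several insertions, and for traces with periodic time \cite{AN}. Note that $\bbE_DF_{e_x}$ is equal to \eqref{intensity} at $t=0$.

\begin{lemma}\label{lem mixing}
If two domains $D,D'$ of type $i$ coincide in $\Lambda_{2r}(z)$, the laws of the bars in $\Lambda_r(z)$ differ by at most $C\e{-cr}$ in total variation. If $A$ has its window in $\Lambda_{r/2}(z)$, then $|\bbE_DF_A-\bbE_{D'}F_A|\leq C_A\e{-cr}$.
\end{lemma}

\begin{proof}
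We may assume that $D'=D\cap\Lambda_{2r}(z)$. For $(x,t)\in\Lambda_r(z)$, let $E$ be whichever of the event $(x,t)\leftrightarrow(x+1,t)$ and its complement is increasing. Under $\bbP_D$, reveal all $i$-clusters that are not contained in $D'$. By \eqref{decay}, they avoid $(x,t)$ and $(x+1,t)$ except with probability $C\e{-cr}$. Then (P1) and (P2) give
\[
\bbP_{D'}(E)\leq\bbP_D(E)\leq\bbP_{D'}(E)+C\e{-cr}.
\]
So the intensities \eqref{intensity} differ by at most $C\e{-cr}$. In a monotone coupling, the expected number of bars in $\Lambda_r(z)$ that belong to only one of the two configurations is therefore at most $Cr^2\e{-cr}$. This proves the first claim. The second follows from \eqref{decay}, since $F_A$ is determined by the bars in $\Lambda_r(z)$ unless a loop from the window leaves this box.
\end{proof}

Revealing the clusters that meet a box and applying the lemma to a distant box shows that $\bbP^i$ is mixing under even translations.

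The \emph{word} of a finite sequence of labels is obtained by repeatedly deleting two equal adjacent letters. Equivalently, it is the product of the letters in the free product of $n$ copies of $\bbZ_2$. A \emph{move} replaces an adjacent pair $aa$ by $bb$. Moves preserve the word, and they can transport a pair past a letter: $baa\to bbb\to aab$. Hence two sequences of equal length are related by moves if and only if they have the same word.

The next proposition is close to results in \cite{AN,ADW}. We include a proof for the form that we need.

\begin{proposition}\label{prop gap}
There is $\gamma>0$ such that $H_I$ has a unique ground state, with gap at least $\gamma$, for every interval $I$ of even length. These states converge to $\rho_i(A)=\bbE^iF_A$ along intervals of type $i$. The state $\rho_i$ is pure, and for local $A$,
\be\label{gap}
\rho_i(A^*[H,A])\geq\gamma\bigl(\rho_i(A^*A)-|\rho_i(A)|^2\bigr).
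\ee
With $\bar e=\frac12\rho_0(e_0+e_1)$, the lowest eigenvalue of $H_I$ is $-\bar e|I|+O(1)$ for all intervals.
\end{proposition}

\begin{proof}
Let $I$ have type $i$. The Hamiltonian is block diagonal with respect to the word, and the Perron--Frobenius theorem applies to each block. Consider the expansion of $\Tr\e{-\beta H_I}$. The word is empty if, during some unit time interval, all columns of color $i$ contain a bar and the others contain none. By (P3), each unit interval has this property with conditional probability at least $c_I>0$. So the weight of the nonempty words vanishes as $\beta\to\infty$, as in \cite{NU}. The ground state $\psi_I$ is thus unique and overlaps with $\Phi_I$, and its expectations are the limits of \eqref{FK}.

Let $E_I$ be its energy and $A$ any observable on $I$. Then $\langle A\psi_I,\e{-t(H_I-E_I)}A\psi_I\rangle$ is the limit of $\bbE_DF_{A^*,A}$, with windows at times $t$ and $0$. Reveal the $i$-clusters that meet the window at time $t$. Except with probability $C_I\e{-ct}$, they stay above time $t/2$. By \eqref{factor}, (P2), and Lemma \ref{lem mixing},
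\[
\langle A\psi_I,\e{-t(H_I-E_I)}A\psi_I\rangle\leq|\langle\psi_I,A\psi_I\rangle|^2+C_{I,A}\e{-ct}.
\]
The rate $c$ does not depend on $I$, which gives the uniform gap.

By Lemma \ref{lem mixing}, $\langle\psi_I,A\psi_I\rangle-\rho_i(A)$ is exponentially small in the distance from $A$ to the ends of $I$. Summing over $A=e_x$ gives the formula for $E_I$. Adding one site changes $E_I$ by at most $n$, which covers odd lengths. The gap inequality passes to the limit and gives \eqref{gap}. So the GNS Hamiltonian has a unique ground state vector, and $\rho_i$ is pure \cite[Proposition 5.3.19]{BR}.
\end{proof}

\section{Long loops on the torus}\label{sec long}

Let $R$ be an even integer and $L\in8R\bbN$. On the torus $(\bbZ/L\bbZ)\times(\bbR/L\bbZ)$, let
\[
\bbP_L(\dd\omega)=Z_L^{-1}n^{\caL(\omega)}\dd\omega,\qquad Z_L=\Tr\e{-LH_L^{\rm per}},
\]
where $H_L^{\rm per}$ is the Hamiltonian of the periodic chain. Let $\bbG$ be the grid $(\frac12,0)+4R\bbZ^2$ on the torus. It has $M^2$ points, where $M=L/4R$. We call $z\in\bbG$ \emph{bad} if an arc of a loop joins $\Lambda_R(z)$ to the boundary of $\Lambda_{2R}(z)$, and \emph{good} otherwise.

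Near a good point the system is in one of the two phases. To see this, reveal the configuration outside $\Lambda_{2R}(z)$, together with all arcs that enter this box from its boundary. This determines whether $z$ is good. If it is, $\Lambda_R(z)$ lies in a single component of the box with these arcs removed. The component is a disc, and a thin collar along its boundary lies in one face, say of color $1-i$. The unrevealed loops in the disc therefore have law $\bbP_D$, where $D$ is a domain of type $i$ that fills the columns of color $i$ in $\Lambda_{R-1}(z)$. If this is done for several points at once, the discs are conditionally independent.

\begin{proposition}\label{prop bad}
Let $\eps>0$. If $R$ is large enough, then for all large $L$ and all $J\subset\bbG$,
\[
\bbP_L(\text{all points of $J$ are bad})\leq\eps^{|J|}.
\]
\end{proposition}

\begin{proof}
We use chessboard estimates. Label the loops independently and uniformly by $1,\dots,n$. Consider a reflection of the torus in two opposite horizontal lines, or in two opposite midlines of columns. Given the bars and labels on these lines, the two halves are independent and their laws are mirror images. So $\bbP_L$ is reflection positive.

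Tile the torus by equal rectangles with sides on such lines, an even number in each direction. If an event $E$ depends on the bars in one closed tile, let $E_T$ be its image in the tile $T$ under successive reflections. Set
\[
\zeta(E)=\bbP_L\Bigl(\bigcap_TE_T\Bigr)^{1/\#\text{tiles}}.
\]
The chessboard estimate states that $E_T$ occurs in $k$ given tiles with probability at most $\zeta(E)^k$, and that $\zeta$ is subadditive \cite{FILS}, \cite[Section 5]{Bis}.

The annulus around $z$ is covered by two rectangles of size $4R\times R$ and two of size $R\times4R$. If $z$ is bad, an arc crosses one of them in the short direction while staying inside. Let $E^{\rm v}$ and $E^{\rm h}$ be these vertical and horizontal crossing events. Both are invariant under the reflections of their rectangle. For any choice of one rectangle per point of $J$, at least $|J|/4$ of them are in the same position relative to their point, and hence belong to one tiling. The probability in the proposition is thus at most
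\[
4^{|J|}\max\{\zeta(E^{\rm v}),\zeta(E^{\rm h})\}^{|J|/4}.
\]
It remains to show that both values of $\zeta$ are small.

Split $E^{\rm v}$ into at most $(4R)^2$ events by specifying the sites at which the arc starts and ends. For $E^{\rm h}$, first set aside the event that a vertical side of the tile carries more than $R^2$ bars. By (P3), its $\zeta$-value is at most $2\,\bbP({\rm Poisson}(4nR)>R^2)^{1/2}$, which tends to $0$ as $R\to\infty$. Split the rest into at most $(2R^2)^2$ events by specifying the two strands on which the arc ends, counted from the bottom of each side.

Let $E$ be one of these events with specified endpoints. On $\bigcap_TE_T$, the arcs in neighboring tiles have matching ends. They form $M$ disjoint loops that wind around the torus, one in each vertical or each horizontal row of tiles. We show that this is unlikely by comparison with free boundary conditions, as in \cite{DGHMT}.

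Delete the bars of column $0$ and add a bar at time $0$ in each odd column. This gives a configuration in the domain $D$ of type 1 formed by the odd columns during the times $(0,L)$. The number of loops changes by at most $L/2$ plus the number of deleted bars. Hence the law of the new configuration is at most $\e{CL}\bbP_D$.

The $M$ winding loops leave $M$ disjoint arcs that cross this square in the same direction. Each arc borders a 1-cluster of diameter at least $L/2$. The arcs separate the square, so a cluster borders at most two of them. There are thus at least $M/2$ such clusters. Reveal clusters one at a time, in a fixed order, until a large one is found, and repeat. By (P2) and \eqref{decay},
\[
\bbP_L\Bigl(\bigcap_TE_T\Bigr)\leq\e{CL}\bigl(CL^2\e{-cL}\bigr)^{M/2}.
\]
There are $L^2/4R^2$ tiles, so $\limsup_{L\to\infty}\zeta(E)\leq\e{-cR/2}$. The number of events $E$ is polynomial in $R$, and subadditivity completes the proof.
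\end{proof}

\section{The order parameter}\label{sec order}

We orient the loops as in \cite{BKW,ADW}. Let $s(x,t)=+1$ if the loop at $(x,t)$ points up, and $s(x,t)=-1$ otherwise; we take $s$ right-continuous in $t$. Give each strand of a bar the weight $\e{\lambda/2}$ if its left leg points up, and $\e{-\lambda/2}$ otherwise. The first case occurs exactly when the loop makes a clockwise half-turn. A contractible loop therefore has weight $\e{\lambda}$ if it is clockwise and $\e{-\lambda}$ otherwise, and these add up to $n$. A non-contractible loop on the torus has weight 1 in either orientation.

Let $\bbQ_L$ be the resulting probability measure on oriented configurations of the torus. Let $\bbQ^i$ be obtained from $\bbP^i$ by orienting the loops independently, clockwise with probability $\e{\lambda}/n$. Let $\kappa^i$ be the law of $s$ under $\bbQ^i$. The measures $\kappa^0,\kappa^1$ are ergodic under $\tau_2$ and exchanged by $\tau_1$.

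\begin{lemma}\label{lem flip}
Under $\bbQ^0$, the law of $-s$ is either $\kappa^0$ or $\kappa^1$.
\end{lemma}

\begin{proof}
The measure $\bbQ_L$ arises from expanding $\Tr\e{-L\widetilde H}$ for the periodic spin-$\frac12$ chain $\widetilde H=-\sum_x\tilde e_x$. Here $\tilde e_x=|v\rangle\langle v|$ with $v=\e{\lambda/2}|{+-}\rangle+\e{-\lambda/2}|{-+}\rangle$. In terms of Pauli matrices,
\[
\tilde e_x=\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1}+\tfrac12\cosh\lambda\,(1-\sigma^3_x\sigma^3_{x+1})+\tfrac12\sinh\lambda\,(\sigma^3_x-\sigma^3_{x+1}).
\]
The last terms cancel on a ring, so $\widetilde H$ commutes with the spin flip. The moments of $s$ are normalized traces of products of the operators $\sigma^3_x$ and $\e{-t\widetilde H}$. Hence $s$ and $-s$ have the same law under $\bbQ_L$.

Let $N$ be the number of non-contractible loops. Each of them crosses the line $t=0$ or the midline of column 0, so $\bbE_LN\leq CL$ by (P3). The law of $\omega$ under $\bbQ_L$ has density $(2/n)^N/\bbE_L(2/n)^N$ with respect to $\bbP_L$. By Jensen's inequality, this density is at most $\e{CL}$.

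Fix $\delta>0$, and choose $\eps$ with $2\eps^\delta<1$. By translation invariance and Proposition \ref{prop bad}, for large $R$ and $L$,
\[
\bbQ_L(z\text{ is bad})\leq\delta+\e{CL}\,2^{M^2}\eps^{\delta M^2}\leq2\delta .
\]
The description of good points in Section \ref{sec long} also holds under $\bbQ_L$, since the loops in a disc are contractible. By Lemma \ref{lem mixing} and \eqref{decay}, the law of $s$ in a fixed box $\Lambda_r(z)$ is thus within $2\delta+C_r\e{-cR}$ of a mixture of $\kappa^0$ and $\kappa^1$. Since $\bbQ_L$ is invariant under $\tau_1$, we may take the mixture to be $\frac12(\kappa^0+\kappa^1)$. As $\delta$ and $r$ are arbitrary, this mixture is invariant under $s\mapsto-s$. The flip therefore permutes its ergodic components.
\end{proof}

Define the \emph{height} $h(x,t)$ as the number of clockwise loops that surround $(x+\frac12,t)$ minus the number of counterclockwise ones, again right-continuous in $t$. By \eqref{decay}, the number of surrounding loops has finite mean under $\bbQ^i$. We have
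\be\label{height}
h(x,t)-h(x-1,t)=s(x,t),\qquad h(x,t)\equiv x+1+i\pmod2 .
\ee

\begin{lemma}\label{lem reflect}
Under $\bbQ^0$, the fields $1-h(x,t)$ and $h(x+1,t)$ have the same law.
\end{lemma}

\begin{proof}
Let $m$ be the expectation of $\frac12(h(0,0)+h(1,0))$, which is the same under $\bbQ^0$ and $\bbQ^1$. Each surrounding loop contributes $\tanh\lambda$ to the mean height, and one of the two points is always surrounded. So $m>0$. By the ergodic theorem,
\[
h(x,t)=m+\lim_{k\to\infty}\frac1{2k}\sum_{y=1}^{2k}\bigl(h(x,t)-h(y,t)\bigr).
\]
This expresses $h$ as a function of $s$, and shows that $s\mapsto-s$ turns $h$ into $2m-h$. By Lemma \ref{lem flip}, there is $j$ such that $2m-h$ under $\bbQ^0$ has the law of $h$ under $\bbQ^j$. In particular, $K=2m$ is a positive integer.

We show that $K=1$ by a planarity argument in the spirit of \cite{RS,GP}. A \emph{level-$k$ path} consists of vertical segments on midlines of columns, along which $h=k$, and of horizontal segments of length 2, at both ends of which $h=k$. If a level-$k$ path meets a level-$k'$ path, then $k$ and $k'$ are the heights of equal or adjacent columns at some time. So $|k-k'|\leq1$.

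By \eqref{decay} and the Borel--Cantelli lemma, under either $\bbQ^i$ there is an unbounded face that contains circuits around every bounded set. Its height is 0. So $h$ almost surely has an unbounded level-0 path, and level-0 circuits around every bounded set. The same is then true of $K-h$ under $\bbQ^0$. An unbounded level-$K$ path must meet a large level-0 circuit, so $K=1$. The parity in \eqref{height} now forces $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dimers}]
We first find the law of the height by the argument of \cite{DA}. Let $p(k)=\bbQ^0(h(0,0)=k)$ for odd $k$, and $p(k)=\bbQ^0(h(1,0)=k)$ for even $k$. Given the loops, the height is a sum of independent signs with weights $\e{\pm\lambda}$. Hence $p(k)=\e{2\lambda k}p(-k)$. Lemma \ref{lem reflect} gives $p(k)=p(1-k)$. Therefore $p(k+1)=\e{-2\lambda k}p(k)$, that is,
\[
p(k)=p(0)\,\e{-\lambda k(k-1)} .
\]
Let $y=\e{-2\lambda}$ and list the even integers as $0,2,-2,4,\dots$. With expectations taken under $\bbQ^0$,
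\be\label{polar}
\bbE\bigl(h(0,0)-h(1,0)\bigr)=\sum_{k\text{ even}}(1-2k)p(k)=\frac{\sum_{j\geq0}(-1)^j(2j+1)y^{j(j+1)/2}}{\sum_{j\geq0}y^{j(j+1)/2}} .
\ee
By the classical identities of Jacobi and Gauss, the numerator is $\prod_{k\geq1}(1-y^k)^3$ and the denominator is $\prod_{k\geq1}(1-y^k)(1+y^k)^2$. So \eqref{polar} equals $\prod_{k\geq1}\tanh^2(k\lambda)$.

Next, $\rho_0(e_x)$ is the intensity of bars in column $x$, by \eqref{intensity}. Let $j_x$ be the intensity of those bars at which the pair $(s(x,\cdot),s(x+1,\cdot))$ changes. Let $a_x$ and $b_x$ be the probabilities that this pair equals $(+,-)$ and $(-,+)$ at time 0. A bar that leaves $s$ unchanged can be added only in these two cases, and it multiplies the weight by $\e{\lambda}$ and $\e{-\lambda}$, respectively. In finite domains, and hence in the limit, this gives
\[
\rho_0(e_x)=j_x+\e{\lambda}a_x+\e{-\lambda}b_x .
\]
All three quantities depend only on the law of $s$. Lemma \ref{lem reflect} gives $j_1=j_0$, $a_1=b_0$, and $b_1=a_0$. Moreover, $a_0-b_0=\frac12\bbE(s(0,0)-s(1,0))$, which is equal to \eqref{polar} by \eqref{height} and periodicity. Thus
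\[
\rho_0(e_0)-\rho_0(e_1)=2\sinh\lambda\prod_{k\geq1}\tanh^2(k\lambda)=n\,d(S).
\]

Finally, let $\{-\ell+1,\dots,\ell\}$ have type $i$. For $x$ as in the theorem, column $x$ has color $i$. By (P1) and \eqref{intensity}, we have $\langle e_x\rangle_{\infty,\ell}\geq\rho_i(e_x)$ and $\langle e_{x-1}\rangle_{\infty,\ell}\leq\rho_i(e_{x-1})$. This proves the inequality. It is saturated as $\ell\to\infty$ with $x\in\{0,1\}$.
\end{proof}

\section{Classification of the ground states}\label{sec gs}

We first classify the periodic states of lowest energy. We then show that any further pure ground state must be a domain wall between $\rho_0$ and $\rho_1$, and finally we exclude domain walls.

The pure states $\rho_0,\rho_1$ are 2-periodic and distinct. The spatial averages of $e_0-e_1$ converge strongly to different scalars in their representations, so they are disjoint. Consequently $\caS$ is a closed face of the state space, and it contains every state in the linear span of $\rho_0$ and $\rho_1$.

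\subsection{States of minimal energy}

We say that a state $\rho$ has \emph{minimal energy} if $\rho(H_I)+\bar e|I|$ is bounded above, uniformly in the interval $I$.

\begin{proposition}\label{prop periodic}
Every 2-periodic state of minimal energy belongs to $\caS$.
\end{proposition}

\begin{proof}
Let $\rho$ be such a state. It suffices to show that $\rho(A)\leq0$ for every local self-adjoint $A$ with $\|A\|\leq1$ and $\rho_0(A)=\rho_1(A)=0$. Indeed, the same then holds for $-A$, so $\rho$ is in the span of $\rho_0$ and $\rho_1$.

Fix $\eps>0$ and $t\in(0,\frac12)$. On the periodic chain, let
\[
G=\prod_{k=0}^{M-1}\bigl(1+t\,\tau_{4Rk}(A)\bigr),\qquad W=\Tr\bigl(\e{-4RH_L^{\rm per}}G\bigr)^M .
\]
Here $R$ is large enough that the factors of $G$ have disjoint supports. We use Segal's inequality $\|\e{X+Y}\|\leq\|\e{X/2}\e{Y}\e{X/2}\|$ for self-adjoint matrices \cite[Chapter 8]{Sim}. Taking the restriction of $\rho$ to $L$ sites as a trial state, and using $\log(1+u)\geq u-u^2$ for $|u|\leq\frac12$, we get
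\be\label{lower}
\log W\geq M\rho\bigl(-4RH_L^{\rm per}+\log G\bigr)\geq\bar eL^2-O(L)+M^2\bigl(t\rho(A)-t^2\bigr).
\ee

On the other hand, $W=Z_L\sum_{J\subset\bbG}t^{|J|}\bbE_LF_J$, where $F_J$ has a copy of $A$ inserted at each point of $J$. Carry out the exploration of Section \ref{sec long} at all points of $J$. By \eqref{factor}, each good point contributes a separate factor $F_A$. Its conditional expectation is $\bbE_DF_A$, which is within $C_A\e{-cR}$ of $\rho_0(A)=\rho_1(A)=0$ by Lemma \ref{lem mixing}. For large $R$ and $L$, Proposition \ref{prop bad} therefore gives
\[
|\bbE_LF_J|\leq\bbE_L\prod_{z\in J}\bigl(\eps+|A|_1\,1_{z\text{ bad}}\bigr)\leq\bigl(\eps+|A|_1\eps\bigr)^{|J|}.
\]
Also $\log Z_L\leq\bar eL^2+O(L)$ by Proposition \ref{prop gap}. Hence
\be\label{upper}
\log W\leq\bar eL^2+O(L)+M^2t\,(1+|A|_1)\eps .
\ee
Compare \eqref{lower} with \eqref{upper} and let $L\to\infty$. We obtain $\rho(A)\leq t+(1+|A|_1)\eps$, and both $t$ and $\eps$ are arbitrary.
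\end{proof}

\begin{lemma}\label{lem limit}
If $\rho$ has minimal energy, then $\rho\circ\tau_{2k}$ has a weak* limit point in $\caS$ as $k\to+\infty$, and also as $k\to-\infty$.
\end{lemma}

\begin{proof}
Take a weak limit point of the empirical measures of $(\rho\circ\tau_{2k})_{1\leq k\leq N}$ on the compact state space. Its barycenter is 2-periodic and has minimal energy, so it lies in $\caS$. Since $\caS$ is a closed face, the measure is supported on $\caS$. Every point of its support is a limit point of the sequence. The other direction is the same.
\end{proof}

\subsection{Exchanging a segment between two chains}

Consider two copies of the chain, with algebra $\caA\otimes\caA$ and Hamiltonians $H^{(1)},H^{(2)}$. A local unitary $U$ changes the energy of copy $k$ by
\[
\Delta_k(U)=U^*[H^{(k)},U].
\]
We call $\rho$ an \emph{$\eps$-ground state} if $(\rho\otimes\rho')(\Delta_1(U))\geq-\eps$ for every state $\rho'$ and every local unitary $U$. The GNS Hamiltonian of a ground state is nonnegative. Hence a unit vector in its domain with energy at most $\eps$ defines an $\eps$-ground state. In particular, ground states are $0$-ground states.

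Ground states have minimal energy. To see this, let $U$ swap the two copies on $I$, and let $\rho'$ extend a ground state of $H_I$. Then $\rho(H_I)\leq-\bar e|I|+C$.

The next lemma says that a swap costs almost no energy if the two copies are in the same phase at its ends. We use a theorem of Matsui \cite{Mat}: a pure ground state of a bounded finite-range interaction that satisfies \eqref{gap} has the split property. This means that its GNS space factorizes as $\caH_-\otimes\caH_+$, with the half-chains $x\leq0$ and $x>0$ acting on the respective factors.

\begin{lemma}\label{lem swap}
Let $\chi$ be the automorphism of $\caA\otimes\caA$ that swaps the copies at all sites $x>0$, and let $\bfe_x=e_x\otimes1+1\otimes e_x$. For each $i$ and $\eps>0$, there is a local unitary $u$ such that the local observable
\[
\Theta(u)=\sum_x\bigl(\bfe_x-\chi(u^*\bfe_xu)\bigr)
\]
satisfies $(\rho_i\otimes\rho_i)(\Theta(u))\leq\eps$.
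\end{lemma}

\begin{proof}
The sum is finite because $\chi(\bfe_x)=\bfe_x$ for $x\neq0$. We work in the irreducible GNS representation of $\rho_i\otimes\rho_i$, with cyclic vector $\Omega$ and total Hamiltonian $\bH$, normalized by $\bH\Omega=0$. The flip $V$ of the two copies of $\caH_+$ implements $\chi$.

The operator $\bH+\bfe_0$ generates the dynamics with bond 0 removed, and this dynamics commutes with $\chi$. By irreducibility, $V(\bH+\bfe_0)V=\bH+\bfe_0+\theta$ for a scalar $\theta$. Since $V^2=1$, we have $\theta=0$. So $\xi=V\Omega$ is in the domain of $\bH$, and $V\bH V=\bH+\bfe_0-\chi(\bfe_0)$. It follows that
\[
(\rho_i\otimes\rho_i)(\Theta(u))=\langle u\xi,\bH u\xi\rangle .
\]
It suffices to find local unitaries $u_k$ with $\bH u_k\xi\to0$.

Choose a self-adjoint operator $K$ with range in the span of $\xi$ and $\Omega$, such that $\e{\ii K}\xi=\Omega$. Let $\delta=\ii[\bH,\cdot\,]$; then $\delta K$ is bounded. By Kaplansky's density theorem, a bounded sequence of self-adjoint $Y_k\in\caA\otimes\caA$ converges strongly to $K-\delta K$. Set
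\[
K_k=(1-\delta)^{-1}Y_k=\int_0^\infty\e{-t}\,\e{\ii t\bH}Y_k\e{-\ii t\bH}\,\dd t .
\]
Then $K_k\to K$ and $\delta K_k=K_k-Y_k\to\delta K$, strongly and with bounded norms. Local observables form a core for $\delta$ on $\caA\otimes\caA$, so we may replace the $K_k$ by local self-adjoint elements with the same properties.

Let $u_k=\e{\ii K_k}$. Then $u_k\to\e{\ii K}$ strongly, and Duhamel's formula gives $\delta u_k\to\delta\e{\ii K}$ strongly. Therefore
\[
\bH u_k\xi=u_k\bH\xi-\ii(\delta u_k)\xi\to\bH\e{\ii K}\xi=0 .\qedhere
\]
\end{proof}

Given $r$ and $\eta$, and even integers $a,b$ with $b-a>2r$, we say that a state is \emph{$(i,j)$-like at $(a,b)$} if its restrictions to $[a-r,a+r]$ and $[b-r,b+r]$ are within $\eta$ in norm of those of $\rho_i$ and $\rho_j$, respectively. We write $J=[a+r,b-r]$ and $J'=\bbZ\setminus[a-r,b+r]$.

\begin{lemma}\label{lem rigid}
For every $\eps>0$ there are $r$ and $\eta>0$ with the following properties.

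{\rm(a)} If an $\eps$-ground state $\rho$ is $(i,i)$-like at $(a,b)$, then
\[
\bigl\|\rho|_{J\cup J'}-\rho_i|_J\otimes\rho|_{J'}\bigr\|\leq C\sqrt\eps .
\]

{\rm(b)} If $\rho$ is a ground state, $\rho'$ is any state, and both are $(i,j)$-like at $(a,b)$, then $\rho(H_J)\leq\rho'(H_J)+2\eps$.
\end{lemma}

\begin{proof}
Let $u_0,u_1$ be the unitaries of Lemma \ref{lem swap} for $\eps/4$, and choose $r$ so that they are supported in $(-r,r)$. Let $V_{a,b}$ swap the copies at the sites $a<x\leq b$, and set
\[
U=\tau_a(u_i)\,\tau_b(u_j)\,V_{a,b}.
\]
Conjugation by $U$ swaps the copies on $J$ and acts trivially on $J'$. If $\bar\chi$ denotes the swap at all sites, then
\[
\Delta_1(U)+\Delta_2(U)=\tau_a\bigl(\Theta(u_i)\bigr)+\tau_b\bigl(\bar\chi(\Theta(u_j))\bigr).
\]
The state $\rho_j\otimes\rho_j$ is invariant under $\bar\chi$. So if $\eta$ is small, any two $(i,j)$-like states satisfy
\be\label{total}
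(\rho\otimes\rho')\bigl(\Delta_1(U)+\Delta_2(U)\bigr)\leq\eps .
\ee

For (a), take $\rho'=\rho_i$. Then $(\rho\otimes\rho_i)(\Delta_2(U))\leq2\eps$. In the tensor product of the two GNS spaces, the left side is the energy of the second copy in the vector $\Xi=U(\Omega_\rho\otimes\Omega_{\rho_i})$. By \eqref{gap}, $\Xi$ is within $C\sqrt\eps$ of a product vector whose second factor is $\Omega_{\rho_i}$. Now the state $\Xi$, restricted to $J'$ in the first copy and to $J$ in the second, is exactly $\rho|_{J\cup J'}$. This gives (a).

For (b), write $\Delta_1(U)=B+H^{(2)}_J-H^{(1)}_J$. Here $B$ is a sum of two terms supported in $[a-r,a+r]$ and $[b-r,b+r]$, with norms at most $C_r$. In the state $\rho\otimes\rho$, both $\Delta_1(U)$ and $\Delta_2(U)$ have nonnegative expectation. So \eqref{total} gives $(\rho\otimes\rho)(B)\leq\eps$. If $\eta$ is small, it follows that $(\rho\otimes\rho')(B)\leq2\eps$. Then
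\[
0\leq(\rho\otimes\rho')(\Delta_1(U))\leq2\eps+\rho'(H_J)-\rho(H_J).\qedhere
\]
\end{proof}

We call $\rho$ a \emph{kink} if, for some $i$, its restriction to $\{|x|>R\}$ differs in norm from $\rho_i|_{\{x<-R\}}\otimes\rho_{1-i}|_{\{x>R\}}$ by a quantity that tends to 0 as $R\to\infty$.

\begin{proposition}\label{prop kink}
A pure ground state is $\rho_0$, $\rho_1$, or a kink.
\end{proposition}

\begin{proof}
By Lemma \ref{lem limit}, there are sequences of even integers $a\to-\infty$ and $b\to+\infty$ along which $\rho\circ\tau_a$ and $\rho\circ\tau_b$ converge to
\[
\rho^\pm=p_\pm\rho_0+(1-p_\pm)\rho_1 ,
\]
with the sign $-$ for $a$ and $+$ for $b$.

Suppose first that $p_-,p_+>0$. We condition on finding phase 0 near $a$ and $b$. Let
\[
Y=\frac12+\frac1{2n\,d(S)N}\sum_{k=0}^{N-1}\tau_{2k}(e_0-e_1),\qquad X=\tau_a(Y)\tau_b(Y),\qquad\hat\rho=\frac{\rho(X\cdot X)}{\rho(X^2)} .
\]
As $N\to\infty$, $Y$ tends strongly to 1 in the representation of $\rho_0$, and to 0 in that of $\rho_1$. For local $A^-,A,A^+$, the cluster property of pure states \cite[Theorem 2.6.10]{BR} gives
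\[
\lim_b\lim_a\rho\bigl(X\tau_a(A^-)A\,\tau_b(A^+)X\bigr)=\rho^-(YA^-Y)\,\rho(A)\,\rho^+(YA^+Y).
\]
As $N\to\infty$, the right side tends to $p_-p_+\,\rho_0(A^-)\rho(A)\rho_0(A^+)$. Moreover, the energy of the vector $X\Omega_\rho$ is $\frac12\rho([X,[H,X]])$, which is at most $C/N$.

Now fix $\eps>0$ and a local observable $A$ with $\|A\|\leq1$. Choose $N$, then $b$, then $|a|$ large. Then $\hat\rho$ is an $\eps$-ground state, it is $(0,0)$-like at $(a,b)$, and $|\hat\rho(A)-\rho(A)|\leq\eps$. Lemma \ref{lem rigid}(a) gives $|\hat\rho(A)-\rho_0(A)|\leq C\sqrt\eps$. Hence $\rho=\rho_0$. In the same way, $p_-,p_+<1$ implies $\rho=\rho_1$.

The remaining cases are $\rho^-=\rho_i$ and $\rho^+=\rho_{1-i}$. Apply Lemma \ref{lem rigid}(a) to $\rho$ at two far-away points $a'<a$ of the left sequence, and let $a'\to-\infty$. We find that on $(-\infty,a-r]\cup(a+r,\infty)$, the state $\rho$ is within $C\sqrt\eps$ of the product of $\rho_i$ on the left and $\rho$ on the right. In the same way, $\rho$ is within $C\sqrt\eps$ of $\rho_{1-i}$ on $[b+r,\infty)$. So $\rho$ is a kink.
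\end{proof}

\subsection{Absence of kinks}

The idea is that of the Perron--Frobenius theorem: a positive superposition of translates of a kink would have lower energy. The conservation of the word requires some care.

A state $\rho$ defines a probability measure $\mu_\rho$ on label configurations $\sigma\in\{1,\dots,n\}^\bbZ$, by restriction to diagonal observables. We write $\mu_i=\mu_{\rho_i}$. This is the law of the labels at time 0 when the loops of $\bbP^i$ are labeled independently and uniformly. The measures $\mu_0$ and $\mu_1$ are ergodic under $\tau_2$. They are distinct, because
\[
\mu_i(\sigma_x=\sigma_{x+1})=\tfrac1n+\bigl(1-\tfrac1n\bigr)\bbP^i\bigl((x,0)\leftrightarrow(x+1,0)\bigr),
\]
and the right side depends on $i$ by \eqref{intensity} and Theorem \ref{thm dimers}.

Let $\nu$ be a probability measure on labels, and fix $x$. For each label $a$, consider the measure $\nu(\sigma_x=\sigma_{x+1}=a,\ \cdot\,)$ on the remaining coordinates. Let $p_a$ be its density with respect to a common dominating measure $m$, and set
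\[
T_x(\nu)=\int\Bigl(\sum_a\sqrt{p_a}\Bigr)^2\dd m .
\]
This does not depend on $m$, it is concave in $\nu$, and $0\leq T_x\leq n$. For a finite interval $I$, let $\sqrt{\nu_I}$ be the unit vector whose entries are the square roots of the marginal probabilities. By martingale convergence,
\[
T_x(\nu)=\lim_{I\uparrow\bbZ}\langle\sqrt{\nu_I},e_x\sqrt{\nu_I}\rangle .
\]
This has two consequences. First, the Cauchy--Schwarz inequality gives
\be\label{CS}
\rho(e_x)\leq T_x(\mu_\rho)\quad\text{for every state }\rho .
\ee
Second, any limit point $\rho^\nu$ of the vector states $\sqrt{\nu_I}$ satisfies $\mu_{\rho^\nu}=\nu$ and $\rho^\nu(e_x)=T_x(\nu)$ for all $x$.

\begin{lemma}\label{lem positive}
Let $\rho$ be a ground state such that $\rho\circ\tau_{2k}$ tends to $\rho_0$ as $k\to-\infty$ and to $\rho_1$ as $k\to+\infty$. Then $\rho(e_x)=T_x(\mu_\rho)$ for all $x$, and moves preserve the null sets of $\mu_\rho$.
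\end{lemma}

\begin{proof}
Write $\mu=\mu_\rho$. Suppose that $\nu$ agrees with $\mu$ on the coordinates outside a finite set, and that $T_y(\nu)\geq\rho(e_y)$ for all but finitely many $y$. Then $\rho^\nu$ has minimal energy. By Lemma \ref{lem limit}, its even translates have limit points in $\caS$ at both ends. Their diagonal parts are $\mu_0$ and $\mu_1$, so these limit points are $\rho_0$ and $\rho_1$. Apply Lemma \ref{lem rigid}(b) along the corresponding sequences $a,b$, and let $\eps\to0$. This gives
\be\label{variational}
\sum_y\bigl(T_y(\nu)-\rho(e_y)\bigr)\leq0 .
\ee
The choice $\nu=\mu$, together with \eqref{CS}, proves the first claim.

Next, let $\theta$ be the involution that exchanges $aa$ and $bb$ at the sites $x,x+1$, and take $\nu=(1-t)\mu+t\,\theta_*\mu$. For $y\neq x\pm1$ we have $T_y(\theta_*\mu)=T_y(\mu)$, so $T_y(\nu)\geq T_y(\mu)$ by concavity. For $y=x\pm1$, concavity gives $T_y(\nu)\geq T_y(\mu)-nt$. For $y=x$, the integrand does not decrease anywhere, and on the set $\{p_a=0\}$ it increases by at least $2\sqrt{t(1-t)}\,p_b$. So \eqref{variational} implies
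\[
2\sqrt{t(1-t)}\int_{\{p_a=0\}}p_b\,\dd m\leq2nt .
\]
Letting $t\to0$ shows that the integral vanishes. Thus $p_a$ and $p_b$ have the same zero set, which is the second claim.
\end{proof}

\begin{proposition}\label{prop nokink}
No ground state is a kink.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is a kink ground state. After a translation, it has $\rho_0$ on the left and $\rho_1$ on the right. Let $\mu=\mu_\rho$.

\emph{Step 1: the words are tight.} Under $\bbP^i$, follow the loop upward from each point $(x,0)$ until it returns to time 0. This gives a non-crossing pairing of $\bbZ$ in which paired sites have equal labels. The sites of an interval $I$ that are paired within $I$ cancel in its word. So the length of the word is at most the number of sites of $I$ that are paired outside $I$. By \eqref{decay}, the expectation of this number is bounded uniformly in $I$.

To the left and to the right of a fixed finite interval, $\mu$ is close in total variation to $\mu_0$ and $\mu_1$, respectively. Splitting $I$ into three pieces, we obtain a finite set $\mathcal W$ of words such that
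\be\label{tight}
\mu(\text{the word of $I$ is not in }\mathcal W)\leq\tfrac14\quad\text{for all intervals }I .
\ee

\emph{Step 2: distant translates can be told apart.} Fix an integer $M>2|\mathcal W|$, and let $\delta=1/(8M+8)$. Since $\mu_0$ and $\mu_1$ are mutually singular, there is a cylinder event $B$ with $\mu_0(B)>1-\delta$ and $\mu_1(B)<\delta$.

For $1\leq k\leq M$, let $\rho^k$ be $\rho$ shifted to the right by $4kN$, and let $\mu^k=\mu_{\rho^k}$. Let $E_k$ be the event that, for $0\leq l\leq M$, the shift of $B$ by $4lN+2N$ occurs if and only if $l<k$. These events are disjoint. If $N$ is large, then $\mu^k(E_k)\geq\frac34$ for each $k$, so
\be\label{apart}
\sum_{k=1}^M\mu^k(E_k)\geq\tfrac34M .
\ee

\emph{Step 3: the relative densities are invariant under moves.} Let $\bar\rho$ and $\bar\mu$ be the averages of the $\rho^k$ and of the $\mu^k$. Lemma \ref{lem positive} applies to each $\rho^k$ and also to $\bar\rho$. Hence
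\[
T_x(\bar\mu)=\frac1M\sum_kT_x(\mu^k)\quad\text{for all }x .
\]
Let $p^k_a$ be the densities that appear in $T_x(\mu^k)$, with a common dominating measure. For all labels $a,b$, we must then have equality almost everywhere in
\[
\sum_k\sqrt{p^k_ap^k_b}\leq\Bigl(\sum_kp^k_a\Bigr)^{1/2}\Bigl(\sum_kp^k_b\Bigr)^{1/2}.
\]
So the vectors $(p^k_a)_k$ and $(p^k_b)_k$ are proportional. By Lemma \ref{lem positive}, they vanish simultaneously. Therefore the densities $f_k=\dd\mu^k/\dd\bar\mu$ are almost everywhere invariant under every move.

The moves generate a countable group that preserves null sets, so we can choose versions of the $f_k$ that are exactly invariant. For every $R$, each $f_k$ is then a function of the labels $\sigma^{\rm out}$ outside $[-R,R]$ and of the word $w$ of $[-R,R]$.

\emph{Step 4: the words cannot carry this information.} Replace $E_k$ by the set where $f_k$ is the largest of the densities, with ties broken by the index. The new sets are disjoint, and the sum in \eqref{apart} does not decrease. They depend only on $(\sigma^{\rm out},w)$. For each word $w$, their sections $E_k^w$ are disjoint sets of configurations $\sigma^{\rm out}$.

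By the definition of a kink, the laws of $\sigma^{\rm out}$ under $\mu^1,\dots,\mu^M$ are all within $o(1)$, as $R\to\infty$, of the same product measure. Hence $\sum_k\mu^k(\sigma^{\rm out}\in E_k^w)\leq1+o(1)$ for each $w$. Together with \eqref{tight}, this gives
\[
\tfrac34M\leq\sum_k\mu^k(E_k)\leq\tfrac14M+\sum_{w\in\mathcal W}\sum_k\mu^k(\sigma^{\rm out}\in E_k^w)\leq\tfrac14M+|\mathcal W|+o(1).
\]
This contradicts $M>2|\mathcal W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gs}]
The ground states form a weak* compact convex set whose extreme points are pure states \cite[Theorem 5.3.37]{BR}. By \eqref{gap}, this set contains $\rho_0$ and $\rho_1$. By Propositions \ref{prop kink} and \ref{prop nokink}, it contains no other pure state. The claim follows from the Krein--Milman theorem.
\end{proof}

\section{Discussion}

Theorems \ref{thm dimers} and \ref{thm gs} determine the order parameter and all the ground states of the chain \eqref{ham} in the whole range $S\geq1$. By Proposition \ref{prop gap}, both pure ground states are gapped. The Bethe ansatz is not needed in our arguments, although the algebraic relation with the $XXZ$ chain is essential for Lemma \ref{lem flip}.

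We have not computed the gap itself, for which exact values are predicted in \cite{BB,Klu,Aff}. Nor do we address the stability of the two phases under general perturbations of the interaction. For one family of perturbations and large $S$, it is proved in \cite{BMNU}.

Proposition \ref{prop kink} uses little more than the gap and the classification of the periodic states of minimal energy. It should therefore carry over to other chains with a broken discrete symmetry. Excluding kinks is more specific, as the ferromagnetic $XXZ$ chain shows. Here it rests on the sign of the off-diagonal matrix elements, and on the fact that the conserved word is tight and so cannot record the position of the wall.

\end{document}
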